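\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\disc}{\mathrm{disc}}

\begin{document}

\title[Pairs of quadratic forms in five variables]
{Strong approximation for pairs of quadratic forms in five variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

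\begin{abstract}
Let $Q_1,Q_2$ be a non-singular pair of integral quadratic forms in five variables with a common non-trivial rational zero. We prove that every smooth affine threefold $Q_1=n_1$, $Q_2=n_2$ satisfies strong approximation off a finite set of places. If the surface $Q_1=Q_2=0$ has trivial Brauer group and satisfies a condition modulo its bad primes, we prove that every pair of integers is simultaneously represented. Heath-Brown and Pierce had shown that almost all locally represented pairs are represented. A positive proportion of the pairs of forms vanishing at a given point represent every pair of integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The integers represented by one indefinite quadratic form in at least four variables are determined by congruences. This follows from strong approximation for spin groups, due to Eichler and Kneser (see \cite{CTX}). For a system of two equations
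\begin{equation}\label{system}
Q_1(x)=n_1,\qquad Q_2(x)=n_2
\end{equation}
no group acts transitively on the solutions, and the main tool has been the circle method. Birch's theorem \cite{Bir} applies to non-singular pairs in at least $14$ variables. For $n_1=n_2=0$, Munshi \cite{Mun} obtained an asymptotic formula in $11$ variables, and Li, Rydin Myerson and Vishe \cite{LRV} did so in $10$ variables. The geometric methods of Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSSD} and of Salberger and Skorobogatov \cite{SS} need fewer variables, but they produce rational solutions.

In $k$ variables the expected number of solutions of \eqref{system} of size at most $H$ has order $H^{k-4}$. Five is therefore the least number of variables for which one expects many solutions. Heath-Brown and Pierce \cite{HBP} proved that a non-singular pair in at least five variables represents \emph{almost all} pairs $(n_1,n_2)$ satisfying the local conditions. Their method averages over $(n_1,n_2)$ and leaves the following question open.

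\begin{ques}\label{question}
Let $Q_1,Q_2$ be a non-singular pair of integral quadratic forms in five variables with a common non-trivial real zero. Does an individual system \eqref{system} satisfy the integral Hasse principle? Does it satisfy strong approximation?
\end{ques}

We study this question when the forms have a common rational zero. Let $D\subset\PP^4$ be the quartic del Pezzo surface $Q_1=Q_2=0$, let $X_n$ be the affine threefold \eqref{system}, and let $f$ be the binary quintic discriminant form of the pencil. The closure of $X_n$ in $\PP^5$ is smooth exactly when $f(n)\neq0$.

\begin{thm}[Theorem \ref{sa}]\label{main1}
Suppose that $D(\Q)\neq\emptyset$. There is an integer $N_0\geq1$, depending only on $Q_1$ and $Q_2$, such that for every $n\in\Z^2$ with $f(n)\neq0$ the threefold $X_n$ satisfies strong approximation off $\infty$ and the primes dividing $N_0f(n)$.
\end{thm}

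We also obtain solutions with no denominators at all. Definition \ref{usable} singles out certain points of $D(\F_p)$, which we call usable. At an odd prime of good reduction every point is usable.

\begin{thm}[Theorem \ref{universal}]\label{main2}
Suppose that $D(\Q)\neq\emptyset$ and $\Br(D)=\Br(\Q)$, and that $D(\F_p)$ contains a usable point for each prime $p\mid 2\,\disc(f)$. Then \eqref{system} has a solution in $\Z^5$ for every $n\in\Z^2$. For $n\neq0$ these solutions are Zariski dense in $X_n$.
\end{thm}

The condition on the Brauer group holds, for example, when $f$ is irreducible (see \cite[Chapitre 3]{Wit}). In \S\ref{examples} we show that a positive proportion of the pairs vanishing at $(1,0,0,0,0)$ represent every element of $\Z^2$. All these results are unconditional. They do not answer Question \ref{question} in full, since we say nothing when $D(\Q)=\emptyset$ and we do not approximate arbitrary points at the primes dividing $N_0f(n)$.

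Projection from a rational point $P\in D$ makes $X_n$ birationally a conic bundle, a construction familiar from \cite{CTSSD}. Integral points on conic bundles are usually produced by Pell's equation in the fibres, as in Beukers \cite{Beu} and Hassett and Tschinkel \cite{HT}. The class groups and units of the fibres are then out of control. We use only the \emph{split} fibres. These are parametrized by a torus $\mathrm{Res}_{K/\Q}(\G_m)\times\G_m^2$, where $K$ is a single quadratic field attached to $P$, and integrality becomes a system of congruences between the coordinates of this torus. Systems of this kind go back to Mordell's equation $xyz=G(x,y)$ (see \cite{Mor} and \cite{KL}).

Such a congruence can be solved if units surject onto a suitable residue ring. Cooke and Weinberger \cite{CW} and Lenstra \cite{Len} used this idea under the Riemann hypothesis, and Gupta and Murty \cite{GM} showed how a group of large rank removes that hypothesis. Here we have only one unit. We replace the missing ones by powers of twenty auxiliary primes. These powers create denominators, which the one true unit removes at the end by Hensel's lemma.

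\section{Notation and terminology}

We fix $Q=(Q_1,Q_2):\Z^5\to\Z^2$ and put
$$B(x,x')=Q(x+x')-Q(x)-Q(x').$$
For $m=(m_1,m_2)$, let $Q_m=m_1Q_2-m_2Q_1$, let $B_m$ be its polar form and let $f(m)=\det(B_m)$. For $m\ne0$ one has $Q_m(x)=0$ if and only if $Q(x)$ is a multiple of $m$. We always assume that $Q$ is \emph{non-singular}, which means $\disc(f)\neq0$. A prime is \emph{good} if it does not divide $2\,\disc(f)$. Over $\Q$, and modulo a good prime, the surface $D$ is smooth and every $Q_m$ with $m\neq0$ has rank at least $4$.

Points of $D$ are represented by non-zero vectors, and rational points by primitive integral vectors. For a smooth point $P$ of $D$ over any field, the space $T_P=\ker B(P,\cdot)$ has dimension $3$, and $Q$ induces a pair of binary forms on $T_P/P$.

For a finite set $S_0$ of primes, $X_n$ satisfies \emph{strong approximation off $S_0\cup\{\infty\}$} if $X_n(\Q)$ is dense in the restricted product of the $X_n(\Q_p)$ over $p\notin S_0$. We write $(\ ,\ )_v$ for the Hilbert symbol. Conjugation and norm in a quadratic algebra are written $a\mapsto\bar a$ and $\N(a)$.

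\begin{defn}\label{usable}
A smooth point $P\in D(\F_p)$ is \emph{usable} if there is $v\in T_P$ such that $m=Q(v)$ is non-zero and the linear forms $B_m(P,\cdot)$ and $B_m(v,\cdot)$ on $\F_p^5$ are linearly independent.
\end{defn}

We use the following theorem of Salberger and Skorobogatov.

\begin{thm}[\cite{SS}]\label{wa}
If $D(\Q)\neq\emptyset$, then $D(\Q)$ is dense in the Brauer--Manin set of $D$. In particular, $D$ satisfies weak approximation away from a finite set of places, and at all places if $\Br(D)=\Br(\Q)$.
\end{thm}

\section{The pencil on a tangent plane}

This section attaches a binary quadratic form to each point of $D$ and studies its values over finite fields and over $\R$.

Let $P$ be a smooth point. Choose a basis $P,e_1,\dots,e_4$ of determinant $1$ with $e_1,e_2\in T_P$, $B(P,e_3)=(1,0)$ and $B(P,e_4)=(0,1)$. Put
$$\delta_P(m)=-\det\bigl(B_m(e_i,e_j)\bigr)_{1\leq i,j\leq2}.$$
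This is a quadratic form in $m$, independent of the basis. In characteristic different from $2$, the form $Q_m$ is hyperbolic on $T_P/P$ if and only if $\delta_P(m)$ is a non-zero square. We call $P$ \emph{general} if $\disc(\delta_P)\neq0$ and $\delta_P$ is coprime to $f$.

Let $l$ be the second component of $B(P,\cdot)$, viewed as a row vector. Computing in the above basis gives
$$\delta_P(\lambda,1)=l\cdot\mathrm{adj}(B_{(\lambda,1)})\cdot l^{t}.$$
Hence $\delta_P(m)$ is given on $D$ by an integral form of bidegree $(2,2)$ in $(P,m)$. Over $\overline{\Q}$, or over $\overline{\F}_p$ with $p$ good, linear changes of variables in the source and the target give $Q=(\sum a_ix_i^2,\sum x_i^2)$ with distinct $a_1,\dots,a_5$. Then
\begin{equation}\label{diag}
\delta_P(\lambda,1)=\kappa\sum_{i=1}^5P_i^2\prod_{j\neq i}(\lambda-a_j)
\end{equation}
with a constant $\kappa\neq0$. The roots of $\delta_P$ are thus Jacobi's elliptic coordinates of $P$. By \eqref{diag}, the value $\delta_P(a_i,1)$ is a non-zero constant times $P_i^2$. Therefore $P\mapsto\delta_P$ is the quotient map $D\to\PP^2$ by the sign changes of the coordinates. It is finite, surjective, and \'etale outside five lines of $\PP^2$. In particular the general points form a dense open subset of $D$.

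\begin{lem}\label{disc}
\textup{(1)} For all large $p$, the function $\disc(\delta_P)$ takes both a non-zero square value and a non-square value on $D(\F_p)$.

\textup{(2)} If $D(\R)\neq\emptyset$, then $\disc(\delta_P)>0$ for some $P\in D(\R)$.
\end{lem}

\begin{proof}
(1) The map $D\to\PP^2$ is \'etale over the generic point of the conic of degenerate forms. Hence $\disc(\delta_P)$ vanishes simply along a curve, and the Lang--Weil estimates apply.

(2) Take $a_1$ to correspond to a real root of $f$. The hyperplane $\Pi=\{x_1=0\}$ is then real, and $C=D\cap\Pi$ is a smooth real curve. If $C(\R)\neq\emptyset$, it is infinite. For $P\in C(\R)$ the form $\delta_P$ has the real root $a_1$, and this root is double for only finitely many $P$.

If $C(\R)=\emptyset$, some $Q_m$ is definite on $\Pi$. Indeed, two real quadratic forms in at least three variables with no common non-trivial zero have a definite linear combination \cite{Cal}. Take a general $P\in D(\R)$. Since $T_P\cap\Pi\cong T_P/P$, one has $\delta_P(m)<0$. Some member of the pencil is isotropic on $T_P/P$, so $\delta_P$ is not negative definite. Hence its discriminant is positive.
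\end{proof}

\begin{lem}\label{cases}
Let $p$ be good and $P\in D(\F_p)$. Then one of the following holds.
\begin{itemize}
\item[(a)] There is $v\in T_P$ such that $m=Q(v)\neq0$ and $Q_m$ is hyperbolic on $T_P/P$.
\item[(b)] Some $Q_m$ with $m\in\F_p^2\setminus\{0\}$ vanishes on $T_P$. Its radical is spanned by a vector $e\in T_P$, and it induces a hyperbolic form of rank $4$.
\end{itemize}
In both cases $P$ is usable.
\end{lem}

\begin{proof}
Suppose that the two binary forms on $T_P/P$ are linearly independent. If they have a common root, it is unique, and any other rational direction $v$ satisfies (a). Otherwise they define a map $\PP^1\to\PP^1$ of degree $2$, and any unramified rational direction satisfies (a). The form $B_m(v,\cdot)$ is non-zero on $T_P$, whereas the non-zero form $B_m(P,\cdot)$ vanishes there. Hence $P$ is usable.

Suppose that the two forms are dependent. Then some $Q_m$ vanishes on the $3$-dimensional space $T_P$. Its rank is at least $4$, which gives (b). Since $D$ contains no plane, $Q$ vanishes in at most two directions of $T_P/P$. As $p+1\geq4$, there is $v\in T_P$ with $Q(v)\neq0$ and $v\notin\langle P,e\rangle$. Then $Q(v)$ is a multiple of $m$ and $e\notin\langle P,v\rangle$. Hence $P$ is usable.
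\end{proof}

The next proposition will allow us to place a given $p$-adic point on a split conic. It is needed only for Theorem \ref{main1}.

\begin{prop}\label{visible}
Let $p$ be a sufficiently large prime and let $n\in\F_p^2$ satisfy $f(n)\neq0$. Let $x\in\F_p^5\setminus\{0\}$ satisfy $Q(x)=n$ or $Q(x)=0$. Then there is $P\in D(\F_p)$ such that
$$h(P)=\delta_P(B(P,x))$$
is a non-zero square and $\delta_P(n)\neq0$. The bound on $p$ depends only on $Q$.
\end{prop}

\begin{proof}
Assume that $p>3$ is good. The function $\delta_P(n)$ does not vanish identically, because $D\to\PP^2$ is surjective. The form $h$ has degree $4$. By the Lang--Weil estimates, it suffices to prove one of the following: $h$ is not a square on $D$ over $\overline{\F}_p$, or $h$ takes a non-zero square value at a point over $\F_p((t))$. In either case the double cover defined by $\sqrt h$ has a geometrically irreducible component defined over $\F_p$.

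Step 1. Suppose that $Q(x)=0$. Then $B(P,x)=-Q(P-x)$ for $P\in D$. Apply Lemma \ref{cases} to $x$. In case (a), choose a formal arc $P=x+tv+O(t^2)$ on $D$. Then
$$h(P)=t^4\bigl(\delta_x(Q(v))+O(t)\bigr)$$
is a non-zero square.

In case (b), one has $Q(e)\neq0$ since $D$ is smooth, and we may take $m=Q(e)$. Choose an arc $P=x+te+O(t^2)$ on $D$. Since $e$ spans the radical of $Q_m$, one has $Q_m(P-x)=O(t^4)$. Hence $B(P,x)$ is a non-zero multiple of a vector $m+O(t^2)$. The form $\delta_x$ has a double root at $m$, so
$$\delta_P(m+O(t^2))=\delta_P(m)+O(t^3).$$
In diagonal coordinates $e$ lies on an axis, say the first, and $e\in T_x$ means $x_1=0$. By \eqref{diag}, $\delta_P(m)$ has valuation exactly $2$. Moreover $e\notin T_P$, so $T_P/P$ is isometric to $P^\perp/\langle P,e\rangle$ for the form $Q_m$. The latter is a hyperbolic plane by (b). Hence $\delta_P(m)$ and $h(P)$ are non-zero squares.

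Step 2. Suppose that $Q(x)=n$, and work over $\overline{\F}_p$ in diagonal coordinates. Write $B(P,x)=(y_1,y_2)$, with $y_1,y_2$ linear in $P$, and let $\Lambda=D\cap\{y_1=y_2=0\}$.

The forms $y_1,y_2$ are independent, since $B_m(x,\cdot)=0$ with $m\ne0$ would give $f(m)=0$ and $Q_m(x)=0$, hence $f(n)=0$. So $\Lambda$ is an intersection of two plane conics. For $P\in\Lambda$ one has $Q(x+sP)=n$ for all $s$. If $\Lambda$ contained a curve, the smooth intersection of two quadrics $\overline{X}_n\subset\PP^5$ would contain a surface of degree at most $2$. This contradicts the Grothendieck--Lefschetz theorem, so $\Lambda$ is finite.

At each $P\in\Lambda$, one of $y_1,y_2$ is non-zero on $T_P$. Otherwise the forms $B_m(x,\cdot)$ would lie in the span of the forms $B_m(P,\cdot)$. These vanish at $x$, and we would get $Q(x)=0$. Hence the ideal of $\Lambda$ has the shape $(s,t^k)$ in suitable local parameters on $D$.

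Step 3. In the situation of Step 2, assume that $h$ is a square. By projective normality, $h=g^2$ on $D$ for a quadratic form $g$. Locally $g^2\in(s,t^k)^2$, and restriction to $s=0$ gives $g\in(s,t^k)$. The complete intersection ideal $(Q_1,Q_2,y_1,y_2)$ is saturated. Therefore $g=l_1y_1+l_2y_2$ on $D$ for linear forms $l_1,l_2$.

Fix $\lambda\notin\{a_1,\dots,a_5\}$. Modulo $(Q_1,Q_2,y_1-\lambda y_2)$, the form $y_2$ is not a zero divisor. Cancelling $y_2^2$ from $h=g^2$ gives an identity of quadratic forms in $P$,
\begin{equation}\label{rank}
\kappa\sum_iP_i^2\prod_{j\neq i}(\lambda-a_j)+\mu_1Q_1+\mu_2Q_2
=(\lambda l_1+l_2)^2+(y_1-\lambda y_2)\,l_3,
\end{equation}
with constants $\mu_1,\mu_2$ and a linear form $l_3$. The left side is diagonal with coefficients $\rho(a_i)/(\lambda-a_i)$, where
$$\rho(T)=\kappa\prod_j(\lambda-a_j)+(\mu_1T+\mu_2)(\lambda-T)$$
is non-zero of degree at most $2$. The right side has rank at most $3$. Hence the rank is $3$, and $\rho$ is a multiple of $(T-a_j)(T-a_k)$ for some $j\neq k$.

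By \eqref{rank}, the linear form $y_1-\lambda y_2=2\sum(a_i-\lambda)x_iP_i$ vanishes on the radical and defines a tangent line to the resulting conic. This says that
$$x_j=x_k=0\qquad\text{and}\qquad\sum_{i\neq j,k}\frac{(\lambda-a_i)^3x_i^2}{(a_i-a_j)(a_i-a_k)}=0.$$
One pair $\{j,k\}$ occurs for infinitely many $\lambda$. The three polynomials $(\lambda-a_i)^3$ are linearly independent, so $x=0$. This is a contradiction.
\end{proof}

\section{A torus dominating the threefold}\label{torus}

Throughout this section and the next, $P\in D(\Q)$ is general,
$$K=\Q\bigl(\sqrt{\disc(\delta_P)}\bigr)$$
is a quadratic field, and $n\in\Z^2$ is non-zero. We first put $Q$ in a normal form.

\begin{lem}\label{normal}
There are $\Q$-linear identifications $\Q^2=K$ and $\Q^5=\Q\oplus K\oplus K$ under which
\begin{equation}\label{nf}
Q(z,w,y)=zy+w^2+2b\,\bar y\bar w+c(y,\bar y),\qquad y=B(P,\cdot),
\end{equation}
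where $b\in K^\times$ and $c$ is a binary quadratic form over $K$. Let $c^*$ be the form with $c^*(y,\bar y)=\overline{c(y,\bar y)}$. Then
$$F(\lambda,\mu)=\bar b^2\lambda^5-b^2\mu^5+\lambda\mu\bigl(\lambda c^*(\lambda,\mu)-\mu c(\lambda,\mu)\bigr)$$
is separable. Moreover $\delta_P(m)$ equals $\N(m)$ times a fixed non-zero rational square.
\end{lem}

\begin{proof}
Let $m_0\in K^2$ be a root of $\delta_P$. The form $Q_{m_0}$ and its conjugate span the pencil, and both are degenerate on $T_P/P$. Since $\delta_P\neq0$, after scaling $m_0$ their restrictions are $w^2$ and $\bar w^2$ for an isomorphism $w:T_P/P\to K$. Identify $\Q^2$ with $K$ so that $Q$ becomes $Q_{m_0}$. Extend $w$ to $\Q^5/P$, and choose a linear form $z$ with $z(P)=1$. Then
$$Q=zy+w^2+(\gamma_1y+\gamma_2\bar y)w+(\gamma_3y+2b\bar y)\bar w+c_0(y,\bar y).$$
Taking $z+\gamma_3\bar w+\bar\gamma_3w$ as a new coordinate removes $\gamma_3$. Completing the square in $w$ then gives \eqref{nf}.

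Up to a non-zero constant, the determinant of $\mu Q-\lambda\bar Q$ is that of the ternary form in $(w,\bar w,Y)$ obtained by substituting $(y,\bar y)=(Y\lambda,Y\mu)$. This ternary form is
$$\mu w^2-\lambda\bar w^2-2\bar b\lambda^2Yw+2b\mu^2Y\bar w+(\mu c(\lambda,\mu)-\lambda c^*(\lambda,\mu))Y^2,$$
and its determinant is $F$. Hence $F$ is separable. Since $P$ is general, $Q_{m_0}$ is non-degenerate, so $F(0,1)=-b^2\neq0$.

The forms $\delta_P$ and $\N$ have the same roots. The member of the pencil attached to $1\in K$ is isotropic on $T_P/P$, as it vanishes at $w=1$. Hence $\delta_P(1)$ is a square.
\end{proof}

Substitute $y=Y\sigma^2$, where $Y$ is a scalar and $\sigma$ is a variable in $K$. Put
\begin{equation}\label{omega}
\omega=\sigma\bar\sigma^2w-\bar bY\sigma^5,\qquad
\Delta=Y^2F(\sigma^2,\bar\sigma^2)+\sigma^2\bar\sigma^2(n\bar\sigma^2-\bar n\sigma^2).
\end{equation}
Then $\bar\Delta=-\Delta$, and expansion gives
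\begin{equation}\label{key}
(\sigma\bar\sigma)^2\bigl(\bar\sigma^2(Q-n)-\sigma^2(\bar Q-\bar n)\bigr)
=(\omega+\bar\omega)(\omega-\bar\omega)-\Delta .
\end{equation}
Let $\T=\mathrm{Res}_{K/\Q}(\G_m)\times\G_m\times\G_m$, with coordinates $(\sigma,Y,u)$. Define $\phi:\T\to X_n$ by
\begin{equation}\label{phi}
y=Y\sigma^2,\quad
w=\frac{\frac12(u+\Delta/u)+\bar bY\sigma^5}{\sigma\bar\sigma^2},\quad
z=\frac{n-w^2-2b\bar y\bar w-c(y,\bar y)}{y}.
\end{equation}
Here $z=\bar z$ by \eqref{key}, so $\phi$ is a morphism over $\Q$. Conversely, if a point of $X_n$ has $y=Y\sigma^2$ invertible and $u=\omega+\bar\omega\neq0$, then it equals $\phi(\sigma,Y,u)$. For a scalar $\rho\ne0$ one has
\begin{equation}\label{scale}
\phi(\rho\sigma,\rho^{-2}Y,\rho^3u)=\phi(\sigma,Y,u).
\end{equation}
The non-empty fibres of $\phi$ have dimension $1$. The threefold $X_n$ is irreducible, since its hyperplane section at infinity is $D$. Hence $\phi$ is dominant.

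\begin{lem}\label{lift}
Let $x=(z,w,y)\in X_n(\Q_p)$, where $y=Y\sigma^2$ with $Y\in\Q_p^\times$ and $\sigma\in(K\otimes\Q_p)^\times$. Then $x$ is a limit of points $\phi(\sigma',Y,u')$ with $(\sigma',Y,u')\in\T(\Q_p)$. A factorization $y=Y\sigma^2$ exists whenever $\delta_P(y)$ is a non-zero square.
\end{lem}

\begin{proof}
Only the case $\omega+\bar\omega=0$ needs an argument, and then $\Delta=0$. If $\omega=0$, keep $(\sigma,Y)$ and take $u'$ small. Otherwise move $(\sigma,Y)$ slightly so that $\Delta$ takes a small value $\Delta'\neq0$, and put $u'=\Delta'/(\omega-\bar\omega)$. The value of $Y$ is restored by \eqref{scale}.

If $\N(y)=t^2\neq0$, Hilbert's Theorem 90 gives $y/t=\sigma/\bar\sigma$. Thus $y=(t/\N(\sigma))\sigma^2$.
\end{proof}

\begin{lem}\label{local}
Suppose that $P$ is usable modulo $p$. For every $Y\in\Z_p^\times$ there is $(\sigma,Y,u)\in\T(\Q_p)$ whose image under $\phi$ lies in the original lattice $\Z_p^5$.
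\end{lem}

\begin{proof}
The map $B(P,\cdot):\Z_p^5\to\Z_p^2$ is surjective. We can therefore lift the vector of Definition \ref{usable} to a vector $v$ in its kernel, and we can do so with $\sigma=w(v)$ invertible. Then $m=Q(v)$ is primitive in $\Z_p^2$ and equals $\sigma^2$ under Lemma \ref{normal}.

Modulo $p$, the vectors $e$ with $B(P,e)=Ym$ span $\ker B_m(P,\cdot)$. Since $P$ is usable, there is $e\in\Z_p^5$ with $B(P,e)=Ym$ and $B_m(v,e)\in\Z_p^\times$. As $Q_m(v)=0$, one has
$$Q_m(e+tv)=Q_m(e)+tB_m(v,e).$$
Choose $t\in\Z_p$ for which this equals $m_1n_2-m_2n_1$. Then $n-Q(e+tv)=t'Ym$ with $t'\in\Z_p$. The vector $e+tv+t'P$ lies in $X_n(\Z_p)$ and has $y=Y\sigma^2$. Now apply Lemma \ref{lift}.
\end{proof}

\section{Integral points from the torus}

This section contains the arithmetic part of the argument. We begin with two standard tools. The first is the counting argument of \cite{GM}.

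\begin{lem}\label{order}
Let $\gamma_1,\dots,\gamma_{10}\in K^\times$ be multiplicatively independent. For all but $O(x^{99/100})$ primes $r\leq x$, they generate a subgroup of $(\OO_K/r)^\times$ of order greater than $r^{9/10}$.
\end{lem}

\begin{proof}
Put $H=x^{9/10}$. If the order is at most $H$, then $\prod\gamma_i^{k_i}\equiv1\pmod r$ for some non-zero vector $(k_i)$ with $|k_i|\leq H^{1/10}$. There are $O(H)$ such vectors. For each of them, the non-zero number $\prod\gamma_i^{k_i}-1$ has logarithmic height $O(H^{1/10})$, so it accounts for $O(H^{1/10})$ primes.
\end{proof}

Let $U$ be the norm one torus of $K$. The functions $s=\sigma/\bar\sigma$ and $t=Y\sigma\bar\sigma$ define a homomorphism $(\sigma,Y)\mapsto(s,t)\in U\times\G_m$. By \eqref{omega}, the equation $\Delta=0$ is the pull-back of the curve
\begin{equation}\label{curve}
t^2F(s,s^{-1})=\bar ns-ns^{-1}.
\end{equation}

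\begin{lem}\label{weil}
For all large primes $r$, every coset of a subgroup of index $I\leq r^{1/5}$ in $U(\F_r)\times\F_r^\times$ meets the curve \eqref{curve}.
\end{lem}

\begin{proof}
The function $g(s)=s^4(\bar ns^2-n)/F(s^2,1)$ on $U$ is defined over $\Q$. By Lemma \ref{normal}, its denominator has ten distinct non-zero roots. Hence $g$ has a simple pole on $U$, also modulo large $r$. Let $(s_0,t_0)$ lie in the coset. The function $G(a)=g(s_0a^I)/t_0^2$ has a simple pole, and it has at most $12I+2$ zeros and poles on the completion $\PP^1$ of $U_{\F_r}$. Weil's bound gives
$$\sum_{a\in U(\F_r),\ G(a)\neq0,\infty}\chi(G(a))\ll I\sqrt r$$
for each non-trivial character $\chi$ of $\F_r^\times$. By orthogonality, $G(a)$ is a non-zero $2I$-th power for at least $r/(2I)-O(I\sqrt r)$ values of $a$. This is positive for large $r$. If $G(a)=a_1^{2I}$, then $(s_0a^I,t_0a_1^I)$ lies on the curve and in the coset.
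\end{proof}

In the rest of this section, ``integral'' refers to the coordinates $(z,w,y)$.

\begin{prop}\label{engine}
Let $S$ be a finite set of primes containing $2$, $5$ and the primes ramified in $K$, such that $b$ and $n$ are units and $c$ is integral outside $S$. Let $S_0\subset S$, and assume that some place in $S_0\cup\{\infty\}$ splits in $K$. Let $(\sigma_p,Y_p,u_p)\in\T(\Q_p)$ for $p\in S$, and assume that
\begin{equation}\label{recip}
\N(n)<0\qquad\text{or}\qquad\prod_{p\in S}(Y_p,\N(n))_p=1.
\end{equation}
Then $X_n(\Q)$ contains points which are integral outside $S$ and arbitrarily close to $\phi(\sigma_p,Y_p,u_p)$ for all $p\in S\setminus S_0$.
\end{prop}

\begin{proof}
Fix open neighbourhoods $W_p$ of $\phi(\sigma_p,Y_p,u_p)$ for $p\in S\setminus S_0$. Whenever we add a prime $q$ to $S$, we let $W_q$ be the set of integral points of $X_n(\Q_q)$.

Step 1. We make $Y_p$ independent of $p$.

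Call a prime $q\notin S$ admissible if $n$ is a square in $\OO_K\otimes\Z_q$. We claim that a rational $S$-unit $a$ which is a square modulo every admissible prime is congruent to $1$ or $\N(n)$ modulo $\Q^{\times2}$. Let $d$ be the discriminant of $K$. Suppose that $\N(n)\notin d\,\Q^{\times2}$. Every $q\notin S$ with $(d/q)=-1$ and $(\N(n)/q)=1$ is admissible. If $a$ is in neither of the two classes, Chebotarev's theorem gives such a $q$ with $(a/q)=-1$. Suppose that $\N(n)\in d\,\Q^{\times2}$. Then $K(\sqrt n)/\Q$ is cyclic of degree $4$, and its completely split primes outside $S$ are admissible. Hence $\sqrt a$ lies in this field, and therefore in $K$. This proves the claim.

The product of the Hilbert symbols is a perfect pairing on
$$\prod_{v\in S\cup\{\infty\}}\Q_v^\times/\Q_v^{\times2},$$
and the image of the $S$-units is its own annihilator. An $S$-unit $a$ pairs with $q\notin S$ to give $(a/q)$. By the claim, the $S$-units and the admissible primes generate the annihilator of $\N(n)$. By \eqref{recip}, the family $(Y_p)$ lies in this annihilator for a suitable real component. Hence some product $Y_0$ of an $S$-unit and admissible primes has the square class of $Y_p$ for every $p\in S$. By \eqref{scale} we may assume $Y_p=Y_0$.

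Let $q\notin S$ divide $Y_0$. As $q$ is admissible, Hensel's lemma gives an integral point of $X_n(\Q_q)$ with $z=0$ and $y=Y_0$. By Lemma \ref{lift}, we can add $q$ to $S$, with $Y_q=Y_0$.

Step 2. We make $\sigma_p$ independent of $p$.

By Dirichlet's theorem for ray classes, there is $\sigma_0\in K^\times$ close to $\sigma_p$ for all $p\in S$ whose divisor outside $S$ is a single prime $\mathfrak q$ of degree one. Let $q$ be the prime below $\mathfrak q$.

Given an embedding of $K$ in some $\Q_\ell$, we write $a_1,a_2$ for the images of $a,\bar a$, and we use the same subscripts for the two components of a variable. The equations $Q=n$ and $\omega+\bar\omega=u$ become
\begin{equation}\label{split}
\begin{aligned}
zy_1+w_1^2+2b_1y_2w_2+c(y_1,y_2)&=n_1,\\
zy_2+w_2^2+2b_2y_1w_1+c^*(y_1,y_2)&=n_2,\\
\sigma_1\sigma_2(\sigma_2w_1+\sigma_1w_2)-Y(b_2\sigma_1^5+b_1\sigma_2^5)&=u,
\end{aligned}
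\end{equation}
where $y_i=Y\sigma_i^2$. Suppose that $\ell\notin S$, that $y_1\equiv0\pmod\ell$ and that $y_2$ is a unit. Put $w_1=0$. Modulo $\ell$, the first equation determines $w_2$ and the second determines $z$. The Jacobian is triangular with unit diagonal entries $2b_1y_2$ and $y_2$. Hence the first two equations have an integral solution.

Apply this at $\mathfrak q$ to $(\sigma,Y)=(\sigma_0,Y_0)$. The third equation defines a unit $u_q$ such that $\phi(\sigma_0,Y_0,u_q)$ is integral. Add $q$ to $S$. Now $\sigma_0$ and $Y_0$ are units outside $S$, and
$$\phi(\sigma_0,Y_0,u_p)\in W_p\qquad(p\in S\setminus S_0).$$
Choose an integer $M$, whose prime factors are the primes of $S\setminus S_0$, such that these inclusions persist when each coordinate is multiplied by an element congruent to $1$ modulo $M$. Put $u_0=\prod_{p\in S}p^{v_p(u_p)}$. This is a unit at $q$.

Step 3. We choose the auxiliary primes.

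In $L=K(\sqrt n,\sqrt{\bar n})$ put
$$\alpha=-bY_0\bar\sigma_0^5,\qquad
\beta_\pm=\sigma_0\bar\sigma_0\bigl(\bar\sigma_0\sqrt n\pm\sigma_0\sqrt{\bar n}\bigr).$$
These numbers have finite positive valuation at a prime above $\bar{\mathfrak q}$. Hence
$$\alpha,\quad\beta_+,\quad\beta_-,\quad\alpha^2-u_0^2,\quad\beta_+^2-u_0^2$$
are non-zero. Choose disjoint sets $\Sigma_1,\Sigma_2$, each consisting of ten primes $\ell\notin S$ which split completely in $L$ and at which these five numbers are units. For $\ell\in\Sigma=\Sigma_1\cup\Sigma_2$, fix an embedding $L\subset\Q_\ell$, and let $\mathfrak l$ be the corresponding prime of $K$.

By the hypothesis on $S_0$, there is $\epsilon\in K^\times$ of norm $1$ and infinite order which is a unit outside $S_0$. Replacing it by a power, assume that $\epsilon\equiv1$ modulo $M\prod_{\ell\in\Sigma}\ell$. Put $k_\ell=v_\ell(\epsilon-1)\geq1$.

We claim that the following holds for $\ell\in\Sigma$. Let $(\sigma_1,\sigma_2,Y,u)\in\T(\Q_\ell)$ be congruent modulo $\ell^{k_\ell}$ to
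\begin{equation}\label{base}
(0,\bar\sigma_0,Y_0,\alpha)\ \text{ if }\ell\in\Sigma_1,\qquad
(\sigma_0,\bar\sigma_0,0,\beta_+)\ \text{ if }\ell\in\Sigma_2.
\end{equation}
Then $\phi(\tau\sigma_1,\tau^{-1}\sigma_2,Y,u)$ is integral for all $\tau$ in a non-empty open subset of $1+\ell^{k_\ell}\Z_\ell$.

To see this, replace $(\sigma_1,\sigma_2)$ by $(\tau\sigma_1,\tau^{-1}\sigma_2)$ in \eqref{split}, and first give the parameters the exact values \eqref{base}. For $\ell\in\Sigma_1$, put $w_1=0$ and take $(w_2,z,\tau)$ as unknowns. The third equation reads $\alpha\tau^{-5}=\alpha$. By Step 2, and since $\ell\neq5$, there is an integral solution with $\tau=1$ and unit Jacobian. For $\ell\in\Sigma_2$, put $z=0$ and take $(w_1,w_2,\tau)$ as unknowns. There is the solution $(\sqrt n,\sqrt{\bar n},1)$. The Jacobian is triangular with diagonal entries $2\sqrt n$, $2\sqrt{\bar n}$ and $-\beta_-$, which are units.

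By Hensel's lemma, the solution persists, with $\tau\equiv1\pmod{\ell^{k_\ell}}$, when the parameters are changed modulo $\ell^{k_\ell}$. For parameters in $\T(\Q_\ell)$, the resulting integral point is $\phi(\tau\sigma_1,\tau^{-1}\sigma_2,Y,u)$. Integrality is an open condition on $\tau$, and the claim follows. Note that $k_\ell$ does not depend on the valuations of $\sigma_1$ and $Y$.

Step 4. We form a group of large rank.

Put $M'=M\prod_{\ell\in\Sigma}\ell^{k_\ell}$. For $\ell\in\Sigma_1$, choose a generator $\pi_\ell$ of a power of $\mathfrak l$ such that
$$\pi_\ell\equiv0\pmod{\mathfrak l^{k_\ell}},\qquad\pi_\ell\equiv1\pmod{M'\mathfrak l^{-k_\ell}}.$$
For $\ell\in\Sigma_2$, choose a power $\nu_\ell$ of $\ell$ such that
$$\nu_\ell\equiv0\pmod{\ell^{k_\ell}},\qquad\nu_\ell\equiv1\pmod{M'\ell^{-k_\ell}}.$$
For exponents $e_\ell\geq1$, still to be chosen, put
$$\sigma=\sigma_0\prod_{\ell\in\Sigma_1}\pi_\ell^{e_\ell},\qquad
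Y=Y_0\prod_{\ell\in\Sigma_2}\nu_\ell^{e_\ell}.$$
For all exponents, $\sigma/\sigma_0$ and $Y/Y_0$ are congruent to $1$ modulo $M$, and $(\sigma_1,\sigma_2,Y)$ satisfies the congruences required by \eqref{base}.

Let $\Gamma\subset U(\Q)\times\Q^\times$ be generated by the elements $(\pi_\ell/\bar\pi_\ell,\N(\pi_\ell))$ and $(1,\nu_\ell)$. Apply Lemma \ref{order} to the $\pi_\ell/\bar\pi_\ell$ and to the $\nu_\ell$. For all but $O(x^{99/100})$ primes $r\leq x$, the reduction of $\Gamma$ has order greater than $r^{9/5}$. Its index in $U(\F_r)\times\F_r^\times$ is then less than $r^{1/5}$.

Step 5. We choose $u$ and the exponents.

We take $u=u_0r$ for a large prime $r$ such that
\begin{itemize}
\item[(i)] $u/u_p\equiv1\pmod{M\Z_p}$ for $p\in S\setminus S_0$;
\item[(ii)] $u\equiv\alpha\pmod{\ell^{k_\ell}}$ for $\ell\in\Sigma_1$, and $u\equiv\beta_+\pmod{\ell^{k_\ell}}$ for $\ell\in\Sigma_2$;
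\item[(iii)] the reduction of $\Gamma$ modulo $r$ has index at most $r^{1/5}$.
\end{itemize}
Conditions (i) and (ii) put $r$ in one invertible class modulo $M'$. This class contains $\gg x/\log x$ primes up to $x$, so infinitely many primes satisfy all three conditions. Apply Lemma \ref{weil} to the coset of $(\sigma_0/\bar\sigma_0,Y_0\N(\sigma_0))$. It gives exponents $e_\ell$ with
$$\Delta(\sigma,Y)\equiv0\pmod r.$$
They can be taken positive, as the group modulo $r$ is finite.

Step 6. We remove the denominators at $\Sigma$.

By (ii) and the choice of $\Sigma$, no $\ell\in\Sigma$ divides $r^2-1$. Hence $\eta=\epsilon^{r^2-1}$ satisfies $v_\ell(\eta-1)=k_\ell$ for all $\ell\in\Sigma$. These primes are odd and distinct, so the powers of $\eta$ are dense in $\prod_{\ell\in\Sigma}(1+\ell^{k_\ell}\Z_\ell)$. Since $\bar\eta=\eta^{-1}$, Step 3 gives $j\in\Z$ such that
$$\phi(\eta^j\sigma,Y,u)\in X_n(\Q)$$
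is integral at every $\ell\in\Sigma$. This point lies in $W_p$ for $p\in S\setminus S_0$, by the choice of $M$. At $r$, the elements $\eta^j\sigma$ and $Y$ are units and $\eta\equiv1$. Thus $\Delta(\eta^j\sigma,Y)/u$ is integral at $r$, and so is the point by \eqref{phi}. At every other prime outside $S$, all denominators in \eqref{phi} are units.
\end{proof}

\section{Strong approximation and representation of pairs of integers}

We now deduce the main theorems. The following observation takes care of \eqref{recip}.

\begin{rem}\label{flip}
Condition \eqref{recip} holds if $\N(n)$ is negative or a square. Otherwise $\N(n)$ has odd valuation at some prime $p$, which belongs to $S$. The character $(\,\cdot\,,\N(n))_p$ is then non-trivial on $\Z_p^\times$. So \eqref{recip} can be arranged whenever $Y_p$ can be chosen freely in $\Z_p^\times$.
\end{rem}

\begin{thm}\label{sa}
Suppose that $D(\Q)\neq\emptyset$. There is $N_0\geq1$ such that, for every $n\in\Z^2$ with $f(n)\neq0$, the variety $X_n$ satisfies strong approximation off $S_0\cup\{\infty\}$, where $S_0$ is the set of primes dividing $N_0f(n)$.
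\end{thm}

\begin{proof}
By Theorem \ref{wa}, $D$ satisfies weak approximation at the primes outside a finite set $S_1$. Enlarge $S_1$ so that every prime outside it is good and large enough for Lemma \ref{disc}(1) and Proposition \ref{visible}. Fix distinct primes $p_1,p_2\notin S_1$, and put $N_0=p_1p_2\prod_{p\in S_1}p$.

Let $S'$ be a finite set of primes disjoint from $S_0$, and let $x_p\in X_n(\Q_p)$ for $p\in S'$. We must approximate the $x_p$ by a rational point which is integral outside $S_0\cup S'$. Multiply $x_p$ by a power of $p$ to make it primitive. Its reduction then satisfies $Q=n$ or $Q=0$. By Proposition \ref{visible}, Lemma \ref{disc}(1) and weak approximation, there is a general $P\in D(\Q)$ such that
\begin{itemize}
\item[(a)] $\delta_P(B(P,x_p))\in\Q_p^{\times2}$ and $\delta_P(n)\in\Z_p^\times$ for $p\in S'$;
\item[(b)] $\disc(\delta_P)$ is a non-zero square modulo $p_1$ and a non-square modulo $p_2$.
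\end{itemize}
By (b), $K$ is a quadratic field in which $p_1\in S_0$ splits.

Choose $S\supset S_0\cup S'$ as in Proposition \ref{engine}, and so large that the identifications of Lemma \ref{normal} are isomorphisms of lattices outside $S$. For $p\in S'$, condition (a) and Lemma \ref{lift} give a point of $\T(\Q_p)$ whose image is close to $x_p$. For $p\in S\setminus(S_0\cup S')$, Lemmas \ref{cases} and \ref{local} give a point whose image lies in $\Z_p^5$. For $p\in S_0$, take any point.

At every $p\in S\setminus S'$ the coordinate $Y_p$ can be any unit. At $p\in S'$ the valuation of $\N(n)$ is even, by (a) and Lemma \ref{normal}. By Remark \ref{flip} we can satisfy \eqref{recip}. The theorem now follows from Proposition \ref{engine}.
\end{proof}

\begin{prop}\label{onepoint}
Suppose that $P\in D(\Q)$ is general and usable modulo every prime, and that $\disc(\delta_P)$ is positive and not a square. Then $X_n(\Z)$ is Zariski dense in $X_n$ for every non-zero $n\in\Z^2$.
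\end{prop}

\begin{proof}
The field $K$ is real, so we can take $S_0=\emptyset$. Choose $S$ large, as in the preceding proof. For $p\in S$, Lemma \ref{local} gives a point of $\T(\Q_p)$ with image in $\Z_p^5$ and with $Y_p$ any prescribed unit. Arrange \eqref{recip} by Remark \ref{flip}. Since $\phi$ is dominant, a small change of one local point moves its image off any given proper closed subset of $X_n$. Proposition \ref{engine} then gives a point of $X_n(\Z)$ outside this subset.
\end{proof}

\begin{thm}\label{universal}
Suppose that $D(\Q)\neq\emptyset$ and $\Br(D)=\Br(\Q)$, and that $D(\F_p)$ contains a usable point for each $p\mid2\,\disc(f)$. Then $Q(\Z^5)=\Z^2$, and $X_n(\Z)$ is Zariski dense in $X_n$ for $n\neq0$.
\end{thm}

\begin{proof}
Usable points are smooth, so they lift to $D(\Q_p)$. By Theorem \ref{wa} and Lemma \ref{disc}, there is a general $P\in D(\Q)$ which is usable modulo each $p\mid2\,\disc(f)$, and for which $\disc(\delta_P)$ is positive and is a non-square modulo one further prime. By Lemma \ref{cases}, $P$ is usable modulo every good prime. Apply Proposition \ref{onepoint}.
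\end{proof}

\section{Examples}\label{examples}

The hypotheses of Proposition \ref{onepoint} can be checked directly for large families.

\begin{ex}
Order by height the pairs of integral quadratic forms in $x_0,\dots,x_4$ with no term in $x_0^2$. A positive proportion of them simultaneously represent every pair of integers.
\end{ex}

\begin{proof}
Take $P=(1,0,0,0,0)$. Let $p$ be odd. The first part of the proof of Lemma \ref{cases} shows that $P$ is usable modulo $p$ if $B(P,\cdot)$ is surjective and the two forms on $T_P/P$ are independent. These conditions fail only in codimension at least $2$ in the space of coefficients. For every $p$, including $2$, the point $P$ is usable for
$$(x_0x_1+x_3x_4,\ x_0x_2+x_3^2),$$
as one sees by taking $v=(0,0,0,1,0)$. The condition $\disc(\delta_P)>0$ defines a non-empty open semi-algebraic cone. By Ekedahl's sieve, in the form of \cite[Lemmas 20 and 21]{PS}, the pairs satisfying all these conditions have density equal to the product of the local densities, and this product is positive.

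The pairs which are singular, or for which $P$ is not general, lie in a proper closed subset. The function $\disc(\delta_P)$ of the coefficients takes both signs, so the pairs for which it is a square form a thin set. Both sets have density zero, and Proposition \ref{onepoint} applies to the remaining pairs.
\end{proof}

\begin{rem}
Suppose that $P$ is smooth modulo every prime and that $\delta_P$ represents $1$ over $\Z$. Then some member of the pencil is an integral hyperbolic plane on $T_P/P$, and the proof of Lemma \ref{local} solves \eqref{system} directly over $\Z$. Proposition \ref{onepoint} requires no such condition on the class of $\delta_P$.
\end{rem}

\begin{thebibliography}{CTSSD}

\bibitem[Beu]{Beu} F. Beukers, \emph{Ternary form equations}, J. Number Theory \textbf{54} (1995), 113--133.

\bibitem[Bir]{Bir} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A \textbf{265} (1962), 245--263.

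\bibitem[Cal]{Cal} E. Calabi, \emph{Linear systems of real quadratic forms}, Proc. Amer. Math. Soc. \textbf{15} (1964), 844--846.

\bibitem[CTSSD]{CTSSD} J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc and P. Swinnerton-Dyer, \emph{Intersections of two quadrics and Ch\^atelet surfaces I, II}, J. reine angew. Math. \textbf{373} (1987), 37--107, and \textbf{374} (1987), 72--168.

\bibitem[CTX]{CTX} J.-L. Colliot-Th\'el\`ene and F. Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem[CW]{CW} G. Cooke and P. J. Weinberger, \emph{On the construction of division chains in algebraic number rings, with applications to $SL_2$}, Comm. Algebra \textbf{3} (1975), 481--524.

\bibitem[GM]{GM} R. Gupta and M. R. Murty, \emph{A remark on Artin's conjecture}, Invent. Math. \textbf{78} (1984), 127--130.

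\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, \emph{Density of integral points on algebraic varieties}, in: Rational points on algebraic varieties, Progr. Math. \textbf{199}, Birkh\"auser, 2001, 169--197.

\bibitem[HBP]{HBP} D. R. Heath-Brown and L. B. Pierce, \emph{Simultaneous integer values of pairs of quadratic forms}, J. reine angew. Math. \textbf{727} (2017), 85--143.

\bibitem[KL]{KL} J. Koll\'ar and J. Li, \emph{The Mordell--Schinzel conjecture for cubic diophantine equations}, arXiv:2412.12080.

\bibitem[Len]{Len} H. W. Lenstra, Jr., \emph{On Artin's conjecture and Euclid's algorithm in global fields}, Invent. Math. \textbf{42} (1977), 201--224.

\bibitem[LRV]{LRV} J. Li, S. L. Rydin Myerson and P. Vishe, \emph{A two-dimensional delta symbol method and its application to pairs of quadratic forms}, preprint, 2024.

\bibitem[Mor]{Mor} L. J. Mordell, \emph{The congruence $ax^3+by^3+c\equiv0\pmod{xy}$, and integer solutions of cubic equations in three variables}, Acta Math. \textbf{88} (1952), 77--83.

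\bibitem[Mun]{Mun} R. Munshi, \emph{Pairs of quadrics in 11 variables}, Compos. Math. \textbf{151} (2015), 1189--1214.

\bibitem[PS]{PS} B. Poonen and M. Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. \textbf{150} (1999), 1109--1149.

\bibitem[SS]{SS} P. Salberger and A. N. Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms}, Duke Math. J. \textbf{63} (1991), 517--536.

\bibitem[Wit]{Wit} O. Wittenberg, \emph{Intersections de deux quadriques et pinceaux de courbes de genre 1}, Lecture Notes in Math. \textbf{1901}, Springer, 2007.

\end{thebibliography}

\end{document}
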